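# The phase diagram of a two-dimensional dirty type-II Dirac semimetal: ballistic transport at every disorder strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study non-interacting type-II Dirac fermions in two dimensions with quenched intravalley disorder of arbitrary strength. A one-loop analysis has predicted that they are insulating for every kind of disorder. We prove that the spectrum is absolutely continuous for every bounded potential. For a gas of smooth impurities we then obtain the exact long-time shape of the disorder-averaged wave packet. It drifts along the tilt with velocity $w-1/w$, where $w>1$ is the tilting parameter, and it spreads ballistically in the transverse direction. The transverse velocity obeys the arcsine law for random scalar and vector potentials, and the Lamperti law of index $3/4$ for a random mass. These laws do not depend on the strength, density or range of the impurities.

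## I. INTRODUCTION

A Dirac cone in a solid can be tilted [1,2]. When the tilting parameter satisfies $|w|<1$ (type I), the Fermi surface is closed. When $|w|>1$ (type II), it consists of open lines. The intravalley disorders are the random scalar potential (RSP), the random vector potentials along and across the tilt ($x$-RVP and $y$-RVP), and the random mass (RM).

Yang, Wang and Liu [3] studied these disorders in type-I cones with the renormalization group (RG). Lee and Lee [4] extended the analysis to type-II cones. From one-loop flows and the Born approximation, they proposed that the whole region $|w|>1$ is insulating for all four disorders. More recently, Nanda and Hosur [5] computed the Kubo conductivity numerically for scalar impurities with a momentum cutoff, and found that a single cone stays delocalized at every tilt. Pakzamir, Faraei and Moghaddam [6] obtained cutoff-dependent type-II conductivities in the first Born approximation. To our knowledge, the long-time dynamics of the type-II model has not been determined at any nonzero disorder strength.

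We determine it here, without expanding in the disorder. Our findings are as follows.

(i) No bounded potential makes a type-II cone insulating (Theorem 1). This part is elementary.

(ii) For smooth impurities, the RSP and both RVPs give ballistic motion in both directions. The transverse velocity has an arcsine distribution, and $\langle y^2\rangle\simeq\frac12(1-w^{-2})t^2$.

(iii) The RM belongs to a second universality class, with a different distribution and $\langle y^2\rangle\simeq\frac14(1-w^{-2})t^2$.

Statements (ii) and (iii) are cases of Theorem 2, our main result, which covers every Hermitian impurity matrix.

Several ideas come from earlier work. Reading a one-way direction as time is the basis of the theory of the chiral metal [7], where the transverse motion is diffusive. Lorentz boosts are a standard tool for tilted cones [8]. Ballistic growth of the mean-square displacement was found for a Dirac particle in a potential that is $\delta$-correlated in time [9], and the underlying growth of momentum is known as stochastic acceleration [10]. The limit distributions are due to Lamperti [11], and they also occur for diffusions on star graphs [12] and for Lévy walks [13]. Our proof uses the perturbed test function method [14]. The new step is to derive such laws for coherent motion in a static two-dimensional medium at fixed, arbitrary coupling.

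Section II defines the model and Sec. III states the theorems. Sections IV and V treat the RSP and RVP, and the RM, respectively. Section VI contains our conclusions. The appendix proves Theorem 2.

## II. THE MODEL

We take one valley of the model of Ref. [4], with $\hbar=v_1=v_2=1$:

$$H=(w+\sigma_1)p_x+\sigma_2p_y+\Gamma A(\mathbf r),\qquad \Gamma=\sum_{j=0}^3u_j\sigma_j\neq0 .\tag{1}$$

The real couplings $u_0,u_1,u_2,u_3$ describe the RSP, $x$-RVP, $y$-RVP and RM. We assume $w>1$ and put $\tilde w=\sqrt{w^2-1}$. The other valley and $w<-1$ follow by $x\to-x$, combined in the latter case with conjugation by $\sigma_2$.

The disorder is a gas of impurities,

$$A(\mathbf r)=\sum_i a_i\,\eta(\mathbf r-\mathbf r_i).\tag{2}$$

- The profile $\eta\ge0$ is nonzero, smooth, compactly supported and even in $y$. It may, for example, be radial.
- The positions come from a Poisson process of any density, after deleting each point that has another point within a distance $\delta$. The hard core $\delta>0$ may be arbitrarily small, so the profiles may overlap.
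- Each Poisson point carries an independent amplitude $a_i$. Their common law is bounded and has infinite support, for example a uniform law on an interval.

Thus $A$ and all its derivatives have nonrandom bounds. Let $\ell$ be $\delta$ plus the radius of $\eta$. Then $A(x,\cdot)$ depends only on the Poisson points whose abscissa is within $\ell$ of $x$. We write $\mathbb E$ for the disorder average.

Since $w+\sigma_1$ is positive, we can define $S=[\tilde w/(w+\sigma_1)]^{1/2}$. It satisfies

$$S(w+\sigma_1)S=\tilde w,\qquad S\sigma_{2,3}S=\sigma_{2,3},\qquad S^2=(w-\sigma_1)/\tilde w .$$

Put $\psi=S\phi$, $z=\tilde wy$ and $p=-i\partial_z$, and regard $A$ and $\eta$ as functions of $(x,z)$. At energy $E$, the Dirac equation becomes

$$i\partial_x\phi=\Big[h(x)-\frac{wE}{\tilde w^2}\Big]\phi,\qquad h(x)=\sigma_2p+M\sigma_1+\Lambda A(x,z),\tag{3}$$

where $M=E/\tilde w^2$ and $\Lambda=S\Gamma S/\tilde w$. This is a unitary evolution in $x$.

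We call a matrix diagonal or off-diagonal with respect to the eigenbasis $\sigma_2=s=\pm1$. Then $\Lambda=\mathrm{diag}(g_+,g_-)+\Lambda'$, with

$$g_\pm=\frac{wu_0-u_1}{\tilde w^2}\pm\frac{u_2}{\tilde w},\qquad \Lambda'=\frac{wu_1-u_0}{\tilde w^2}\,\sigma_1+\frac{u_3}{\tilde w}\,\sigma_3 .\tag{4}$$

The numbers $g_\pm$ are the forward-scattering amplitudes on the two Fermi lines. The off-diagonal part of $h$ is $m=M\sigma_1+\Lambda'A$, and $m^2$ is a scalar.

## III. THE SPECTRUM AND THE LIMIT LAW

**Theorem 1.** *Let $w>1$, and replace $\Gamma A$ by any bounded Hermitian matrix potential. Then $H$ has purely absolutely continuous spectrum, and $w-1\le dx/dt\le w+1$.*

*Proof.* The velocity is $i[H,x]=w+\sigma_1$. It follows that

$$\frac{d}{dt}\langle\arctan x\rangle\ge(w-1)\,\|(1+x^2)^{-1/2}\psi(t)\|^2 .$$

The time integral of the squared norm is therefore at most $\pi\|\psi\|^2/(w-1)$. By Kato's smoothness theorem [15], such a bound puts the range of $(1+x^2)^{-1/2}$ in the absolutely continuous subspace. This range is dense. ∎

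The bounds do not depend on the potential. They hold, in particular, for every bounded regularization of the white noise used in Ref. [4].

**Theorem 2.** *Let $H$ be given by Eqs. (1) and (2), and let $\psi(t)=e^{-iHt}\psi_0$, with $\psi_0$ nonrandom and normalized. For every bounded continuous function $\Phi$,*

$$\lim_{t\to+\infty}\mathbb E\!\int\! d^2r\,|\psi(t,\mathbf r)|^2\,\Phi\Big(\frac{\mathbf r}{t}\Big)=\Big\langle\Phi\Big(w-\frac1w,\ \frac{\tilde w}{w}\,\zeta\Big)\Big\rangle_\zeta .\tag{5}$$

*The law of $\zeta\in[-1,1]$ is fixed by*

$$\Big\langle\frac1{\lambda-i\kappa\zeta}\Big\rangle_\zeta=\frac{\sum_sb_s\lambda_s^{\alpha-1}}{\sum_sb_s\lambda_s^{\alpha}},\qquad\lambda_s=\lambda-i\kappa s,\tag{6}$$

*for $\lambda>0$ and real $\kappa$, with the following parameters.*

*(a) If $(g_+,g_-)\ne(0,0)$, then $\alpha=1/2$ and $b_\pm=|g_\pm|$.*

*(b) If $g_+=g_-=0$, then $\alpha=3/4$ and $b_\pm=1$.*

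Equation (6) defines Lamperti's law [11]. If $b_+b_-=0$, then $\zeta$ is constant and equals $\pm1$. Otherwise its density is

$$\frac{2\sin\pi\alpha}{\pi}\,\frac{b_+b_-(1-\zeta^2)^{\alpha-1}}{b_+^2(1-\zeta)^{2\alpha}+b_-^2(1+\zeta)^{2\alpha}+2b_+b_-(1-\zeta^2)^\alpha\cos\pi\alpha}.\tag{7}$$

For $b_+=b_-$, expanding Eq. (6) in $\kappa$ gives $\langle\zeta^2\rangle_\zeta=1-\alpha$. For compactly supported $\psi_0$, the propagation speed is finite, so all moments of $\mathbf r/t$ converge as well.

The following picture motivates the proof. At fixed energy the Fermi surface has four unbounded arms, labelled by $s$ and by the sign of $p$. Far along an arm the particle moves with $dz/dx=s$, and smooth impurities cannot change $s$. They make $p$ diffuse, and the particle changes arms only when $p$ returns to small values. The return times have infinite mean, so the fraction of time spent on each arm remains random.

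To describe this diffusion, put

$$\nu=0,\quad V_s=g_sA\quad\text{in case (a)};\qquad \nu=1,\quad V_s=\tfrac12\,s\,m^2\quad\text{in case (b)}.$$

The effective potential on an arm is $V_sp^{-\nu}$, and the diffusion coefficient is $D_sp^{-2\nu}$, where

$$D_s=\int_0^\infty\!dx\,\mathbb E\big[\partial_zV_s(0,0)\,\partial_zV_s(x,sx)\big]=\lim_{L\to\infty}\frac1{2L}\,\mathbb E\Big[\int_0^L\!\partial_zV_s(x,sx)\,dx\Big]^2 .\tag{8}$$

We need a lower bound on $D_s$. Let $j=1+\nu$, and let $e_j$ be the orthonormal polynomial of degree $j$ for the amplitude law. Given the positions, the variables $e_j(a_i)$ are orthonormal. The coefficient of $e_j(a_i)$ in $V_s$ is $C_s\,\eta(\mathbf r-\mathbf r_i)^j$ for a constant $C_s$. Bessel's inequality gives

$$D_s\ge\frac{nC_s^2}{2}\int dz\,\Big[\partial_z\!\int\eta(x,z+sx)^j\,dx\Big]^2,\tag{9}$$

where $n$ is the impurity density in the $(x,z)$ plane. The integral is positive, because the inner integral is a nonzero function of compact support.

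## IV. THE RSP AND THE RVP

In case (a), $C_s$ is a nonzero multiple of $g_s$. The law of $A$ is invariant under $z\to-z$, so Eqs. (8) and (9) give

$$D_s=g_s^2D\quad\text{with }D>0 .\tag{10}$$

The pure RSP, $x$-RVP and $y$-RVP all have $|g_+|=|g_-|\ne0$. For each of them, $\zeta$ has the arcsine density

$$\frac1{\pi\sqrt{1-\zeta^2}} .$$

If the impurities have both $u_2\neq0$ and $wu_0\ne u_1$, the law is skewed. The packet then has a mean transverse velocity

$$\frac{\tilde w}{w}\,\frac{|g_+|-|g_-|}{|g_+|+|g_-|},$$

which does not depend on the overall strength of the disorder.

## V. THE RM

For the RM, forward scattering is absent at first order and case (b) applies. Now $\Lambda'=\Lambda\ne0$, and $C_s$ is a nonzero multiple of the scalar $\Lambda'^2$. Equation (9) and the mirror symmetry give

$$D_+=D_->0 .\tag{11}$$

The density of $\zeta$ is

$$\frac{\sqrt2}{\pi}\,\frac{(1-\zeta^2)^{-1/4}}{(1+\zeta)^{3/2}+(1-\zeta)^{3/2}-\sqrt2\,(1-\zeta^2)^{3/4}} .$$

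It has a local maximum at $\zeta=0$, where the arcsine density has its minimum.

Case (b) holds exactly when $u_2=0$ and $u_1=wu_0$. Besides the RM, it therefore includes the fixed line of the type-II RG equations of Ref. [4]. Each pure disorder found to be relevant there has $\alpha=1/2$, and the marginal one has $\alpha=3/4$. The one-loop calculation thus separates the two classes correctly, although neither is insulating.

## VI. CONCLUSIONS AND DISCUSSIONS

The table summarizes the region $w>1$. The last three columns hold at every nonzero disorder strength.

| Disorder | Phase proposed in Ref. [4] | $\lim\langle x\rangle/t$ | Law of $\zeta$ | $\lim\langle y^2\rangle/t^2$ |
|---|---|---|---|---|
| RSP | insulator | $w-1/w$ | arcsine | $\frac12(1-w^{-2})$ |
| $x$-RVP | insulator | $w-1/w$ | arcsine | $\frac12(1-w^{-2})$ |
| $y$-RVP | insulator | $w-1/w$ | arcsine | $\frac12(1-w^{-2})$ |
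| RM | insulator | $w-1/w$ | Lamperti, $\alpha=3/4$ | $\frac14(1-w^{-2})$ |

In the clean system the group velocities lie on the unit circle centered at $(w,0)$. Any amount of disorder moves the whole distribution onto the chord between the two points where tangents from the origin touch this circle. The limits of weak disorder and long time do not commute.

Our results concern the linear Hamiltonian without intervalley scattering, as in Ref. [4]. Theorem 2 needs smooth impurities, describes the disorder average, and gives no rate of convergence. We make no claim for $|w|\le1$.

In a crystal the Fermi lines eventually close. We expect Eq. (5) to describe a time window that ends when the momentum reaches the limit of the linear dispersion. The scaling in the proof indicates that the momentum grows as $t^{1/2}$ in case (a) and as $t^{1/4}$ in case (b). The crossover at that scale, which also matters for a comparison with Refs. [5,6], remains open.

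## APPENDIX: DERIVATION OF THE LIMIT LAW

In parts 1–5 we fix $E\ne0$, so that $M\neq0$, and drop the scalar term in Eq. (3). Constants may depend on $E$ and on the parameters of the model. We put

$$\langle p\rangle=(1+p^2)^{1/2},\qquad\beta=1+2\nu,\qquad\alpha=\frac{\beta}{\beta+1}.$$

This $\alpha$ agrees with Theorem 2.

### 1. Notation and standard facts

Let $U(x)$ be the propagator of $h$ from $0$ to $x$ on $L^2(\mathbb R;\mathbb C^2)$. Its propagation speed in $z$ is at most one.

A random operator is called *past* if it depends only on the Poisson points with abscissa $\le\ell$. It is *future* if it depends only on those with abscissa $\ge-\ell$, and *local* if it is both.

All random operators below are covariant: translating the configuration in $z$ conjugates the operator by the same translation. Hence $\mathbb EB$ is a matrix function of $p$. Let $B(x)$ denote $B$ evaluated in the configuration seen from abscissa $x$, and define

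$$T_xB=U(x)^*B(x)U(x),\qquad \mathcal DB=\partial_xB+i[h,B].$$

The $T_x$ form a group of automorphisms with generator $\mathcal D$.

The trace per unit length is

$$\tau(B)=2\pi\,\mathbb E\,\mathrm{Tr}\big[1_{[0,1]}(z)\,B\,1_{[0,1]}(z)\big]=\int\mathrm{tr}\,(\mathbb EB)(p)\,dp .$$

It is a faithful, normal, semifinite trace on the bounded covariant operators [16]. By cyclicity and stationarity it is invariant under $T_x$.

Weak-\* convergence of bounded random operators means convergence against integrable random trace-class operators. Bounded sequences have weak-\* convergent subsequences. For $\mu>1$, the operator $1_{[0,1]}(z)\langle p\rangle^{-\mu}$ is trace class. So if $\langle p\rangle^\mu B$ is uniformly bounded, the functional $F\mapsto\tau(BF)$ is bounded and weak-\* continuous.

An operator has *order* $\mu$ if its Weyl symbol obeys

$$|\partial_x^i\partial_z^j\partial_p^lB|\le C_{ijl}\langle p\rangle^{\mu-l}$$

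with nonrandom constants. Statements about size "in order $\mu$" refer to these constants. We use the standard calculus [17]:

- Orders add under products, and operators of order zero are bounded.
- For scalar symbols of orders $\mu$ and $\mu'$, the operator $i[B,B']$ has symbol $\partial_pB\,\partial_zB'-\partial_zB\,\partial_pB'$, up to order $\mu+\mu'-2$.
- If $Y$ is self-adjoint of order $-1$, then $e^{iY}$ has order zero and its power series is an asymptotic expansion.

If $G$ has order $-\infty$ and $F$ is bounded, the invariance of $\tau$ gives

$$\tau\big(G\,(T_xF-F)\big)=-\int_0^x\tau(\mathcal DG\;T_{x'}F)\,dx' .\tag{A1}$$

### 2. Decoupling of the Fermi lines

**Lemma 1.** *There is a local unitary $W$, with $W-1$ of order $-1$, such that*

$$\tilde h\equiv W^*hW-iW^*\partial_xW=\sigma_2p+\mathrm{diag}(d_+,d_-)+o .$$

*Here $o$ has order $-5$ and $d_s$ has order $-\nu$. For $|p|\ge1$, $d_s=V_sp^{-\nu}$ up to order $-\nu-1$.*

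*Proof.* We use the Foldy–Wouthuysen iteration [18]. Let $\chi(p)$ be smooth, zero near $p=0$ and one for $|p|\ge1$. Suppose the off-diagonal part $o$ has order $-j$, and take $Y$ with symbol $i\sigma_2\,o\,\chi/(2p)$. Then $Y$ is self-adjoint of order $-j-1$, and $i[\sigma_2p,Y]$ has symbol $-\chi o$.

Transforming by $e^{iY}$ therefore lowers the order of the off-diagonal part to $-j-1$. It changes the diagonal part by terms of order at most $-2j-1$. In the first step $j=0$ and $o=m$, and the leading change is $\frac i2[m,Y]$, with leading symbol $\sigma_2m^2/(2p)$. Five steps give the claim. Each step uses only $A$ and its derivatives at the same $x$, so $W$ is local. ∎

We write $\tilde F=W^*FW$. Note that $W^*(\mathcal DG)W=\partial_x\tilde G+i[\tilde h,\tilde G]$.

### 3. Test operators

Let $q=\mathrm{diag}(q_+(p),q_-(p))$ be a nonrandom symbol of order $\mu$ that is a constant multiple of the unit matrix for $|p|\le1$. Define

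$$\mathcal L_sq_s=D_s\,(p^{-2\nu}q_s')',\qquad\mathcal Lq=\mathrm{diag}(\mathcal L_+q_+,\mathcal L_-q_-).$$

**Lemma 2.** *There are past operators $X[q]$ of order $\mu-1$ and $R[q]$ of order $\mu-2-\beta$. They depend linearly and continuously on $q$, and they vanish for $q=1$. If $q$ has compact support, then $G[q]=W(q+X[q])W^*$ has order $-\infty$, and*

$$\tau\big(\mathcal DG[q]\;F\big)=\tau\big((-\mathcal Lq+R[q])\,\tilde F\big)\tag{A2}$$

*for every bounded future operator $F$.*

*Proof.* Work in the component $s$ and write $d=d_s$. The operation $\partial_x+i[sp,\cdot]$ acts on symbols as $\partial_x+s\partial_z$. Define

$$\mathcal JB(x,z)=\int_0^{3\ell}B(x-\xi,z-s\xi)\,d\xi,\qquad\Theta B(x,z)=B(x-3\ell,z-3s\ell).$$

Then $(\partial_x+s\partial_z)\mathcal JB=B-\Theta B$. Put

$$B_1=i[d,q_s],\qquad X_1=-\mathcal JB_1,\qquad B_2=i[d,X_1],\qquad X_2=-\mathcal J(B_2-\mathbb EB_2).$$

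The operators $B_1$ and $B_2$ have orders $\mu-1-\nu$ and $\mu-2-2\nu$. Let $X[q]$ be diagonal, with entries $X_1+X_2$.

Apart from the commutator with $o$, which has order $\mu-5$, the component $s$ of $W^*\mathcal DG[q]W$ is

$$\Theta B_1+\Theta(B_2-\mathbb EB_2)+\mathbb EB_2+i[d,X_2].$$

We have $\mathbb EB_1=0$, because $\mathbb Ed$ is a scalar function of $p$. The first two terms therefore have mean zero. They depend only on points with abscissa $\le-2\ell$, so they are independent of $\tilde F$ and drop out of the trace. The last term has order $\mu-3-3\nu$.

It remains to evaluate $\mathbb EB_2$. To leading order, $X_1=q_s'\,\mathcal J\partial_zd$. Stationarity allows integration by parts in $z$ under the average. Up to order $\mu-3-2\nu$, this gives

$$\mathbb EB_2=\mathbb E[\partial_pd\,\partial_zX_1-\partial_zd\,\partial_pX_1]=-\partial_p\,\mathbb E[\partial_zd\;X_1]=-\mathcal L_sq_s .$$

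The last step uses Eq. (8), whose integrand vanishes for $x>2\ell$. Collect all the remainders in $R[q]$. ∎

We will often take $q(p)=\bar q(p/P)$ with $P\to\infty$. Here $\bar q$ is a fixed symbol of order $\beta$ that is a constant multiple of the unit matrix near zero. Then $q-q(0)$ is $O(P^{-\beta-1/2})$ in order $\beta+\frac12$. So $R[q]$ has the same size in order $-\frac32$, and

$$|\tau(R[q]F)|\le CP^{-\beta-1/2}\|F\| .\tag{A3}$$

Fix a smooth, even, compactly supported function $\theta(k)$ that equals one near zero and is nonincreasing in $|k|$. Put $\theta_P=\theta(p/P)$.

### 4. Conserved observables

**Lemma 3.** *If $F$ is a bounded future operator and $T_xF=F$ for all $x\ge0$, then $F$ is a nonrandom multiple of the identity.*

*Proof. Step 1: $F$ is local.* Let $F_0$ be the conditional expectation of $F$ given the points with abscissa $\le\ell$. It is local, since disjoint regions are independent. The operator $T_xF_0$ is the conditional expectation of $F$ given the points with abscissa $\le x+\ell$. Hence it is a martingale in $x$.

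Fix $x>0$, and put

$$N=(T_xF_0-F_0)^*(T_xF_0-F_0),\qquad Z=F_0^*F_0,\qquad G=G[\theta_P].$$

Since $G$ is past, the martingale property gives $\tau(GN)=\tau(G(T_xZ-Z))$. Each $T_{x'}Z$ with $x'\ge0$ is future, and $\int|\mathcal L_s\theta_P|\,dp=O(P^{-\beta})$. Equations (A1)–(A3) then give $\tau(GN)=O(P^{-\beta})$. With $X=X[\theta_P]$, this means

$$0\le\tau(\theta_P\tilde N)\le O(P^{-\beta})+|\tau(X\tilde N)| .\tag{A4}$$

The symbol $\theta_P-1$ is $O(P^{-1})$ in order $1$, and $\theta_P$ is $O(P^2)$ in order $-2$. Thus

$$\|X\|=O(P^{-1}),\qquad\|\langle p\rangle^3X\|=O(P^2).$$

Splitting $X=1_{|p|\le P}X+1_{|p|>P}X$ shows that $\tau(X\tilde N)=O(1)$. By Eq. (A4) and monotone convergence, $\tau(\tilde N)<\infty$. But then $|\tau(X\tilde N)|\le\|X\|\,\tau(\tilde N)\to0$, and Eq. (A4) gives $N=0$.

The martingale is therefore constant. It converges to $F$, so $F=F_0$.

*Step 2: removing the other impurities.* For large $L$ we have, almost surely,

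$$F(L)\,U(L)=U(L)\,F .\tag{A5}$$

The operators $F$ and $F(L)$ depend only on the points in the strips $|x|\le\ell$ and $|x-L|\le\ell$, respectively. Fix those points.

Take a matrix element of Eq. (A5) between compactly supported vectors. By finite propagation speed, it involves the points between the strips only within a bounded box. With positive probability the box contains no point, and with positive probability it contains exactly one. Hence Eq. (A5) also holds when the whole region between the strips is empty. It likewise holds when that region contains a single point, for almost every position and amplitude.

Consider the empty region first. Let $Q$ be $F$ propagated forward to $x=2\ell$, and let $Q'$ be $F(L)$ propagated backward to $x=L-2\ell$. With $h_0=\sigma_2p+M\sigma_1$,

$$Q'=e^{-ih_0(L-4\ell)}\,Q\,e^{ih_0(L-4\ell)} .$$

The two sides depend on independent strips, so both are nonrandom. By covariance they are functions of $p$. Neither $Q$ nor the law of $Q'$ depends on $L$. Hence $Q$ commutes with $h_0$, and $Q'=Q$. We can therefore write

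$$Q=c_+(p)\Pi_+(p)+c_-(p)\Pi_-(p),$$

where $\Pi_\pm$ are the spectral projections of $h_0$ for the eigenvalues $\pm\omega_p=\pm\sqrt{p^2+M^2}$.

*Step 3: one impurity.* Place the single point at an abscissa in $(3\ell,L-3\ell)$. Then $Q$ commutes with the propagator across this impurity for almost every amplitude $a$. The propagator is entire in $a$, and the amplitude law has bounded infinite support. So the commutation holds for all $a$.

Differentiating at $a=0$ and taking the interband kernel gives

$$[c_+(p)-c_-(p')]\;\hat\eta(\omega_p+\omega_{p'},\,p-p')\;\Pi_+(p)\Lambda\Pi_-(p')=0$$

for almost all $(p,p')$. Here $\hat\eta$ is the Fourier transform of $\eta$, with a suitable sign convention.

The last two factors are real analytic, and neither vanishes identically. Indeed, $\hat\eta$ is entire and nonzero, and its arguments fill an open set. Moreover $\Lambda\neq0$, and for $M\ne0$ the eigenvectors of each band span $\mathbb C^2$ as $p$ varies.

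Hence $c_+(p)=c_-(p')$ almost everywhere. So $Q$ is a constant, and $F$, which is unitarily equivalent to $Q$, equals the same constant. ∎

### 5. The limit $x\to\infty$

**Lemma 4.** *Let $\phi_0$ be a random vector with $\mathbb E\|\phi_0\|^2<\infty$, and let $\phi(x)=U(x)\phi_0$. As $x\to\infty$,*

$$\mathbb E\langle\phi(x),e^{i\kappa z/x}\phi(x)\rangle\to\mathbb E\|\phi_0\|^2\,\langle e^{i\kappa\zeta}\rangle_\zeta ,\tag{A6}$$

$$\mathbb E\Big\|\frac1x\int_0^xT_{x'}\sigma_1\,dx'\;\phi_0\Big\|^2\to0 .\tag{A7}$$

*Proof of Eq. (A6).* Let $U_\epsilon$ be the propagator of $h+\epsilon\kappa\sigma_2$. Since $e^{i\epsilon\kappa z}$ shifts $p$, we have $U^*e^{i\epsilon\kappa z}U=e^{i\epsilon\kappa z}U_\epsilon^*U$. Define

$$\Xi_\epsilon(\xi)=\mathbb E\langle\phi(\xi/\epsilon),e^{i\epsilon\kappa z}\phi(\xi/\epsilon)\rangle .$$

Its Laplace transform at $\lambda>0$ is $\mathbb E\langle\phi_0,e^{i\epsilon\kappa z}F_\epsilon\phi_0\rangle$, where

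$$F_\epsilon=\epsilon\int_0^\infty e^{-\lambda\epsilon x}\,U_\epsilon(x)^*U(x)\,dx .$$

This operator is future, and $\|F_\epsilon\|\le1/\lambda$. The composition law for propagators gives

$$T_xF_\epsilon=\epsilon\,e^{\lambda\epsilon x}\,U(x)^*U_\epsilon(x)\int_x^\infty e^{-\lambda\epsilon x'}U_\epsilon(x')^*U(x')\,dx' .$$

Differentiating, we obtain the exact equation

$$\frac{d}{dx}T_xF_\epsilon=-\epsilon\,T_x\big[1-(\lambda-i\kappa\sigma_2)F_\epsilon\big].\tag{A8}$$

Every weak-\* limit point of $F_\epsilon$ as $\epsilon\to0$ is thus future and invariant. By Lemma 3 it is a constant $c$. We now compute $c$.

Put $P=\epsilon^{-1/(\beta+1)}$, and define the bounded functions

$$f_{s,\epsilon}(k)=(\mathbb E\tilde F_\epsilon)_{ss}(Pk).$$

Pass to a subsequence along which $F_\epsilon\to c$, and $f_{s,\epsilon}\to f_s$ weak-\* in $L^\infty(\mathbb R)$.

Let $q$ be a test symbol that is bounded in order zero and supported in $|p|\le CP$. It is then $O(P^{1/2})$ in order $-\frac12$. Consequently $X[q]$ and $q\,(W^*\sigma_2W-\sigma_2)$ contribute $O(P^{1/2})$ to traces against bounded operators. Combine Eqs. (A1), (A2) and (A8), and divide by $\epsilon P=P^{-\beta}$:

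$$P^\beta\,\tau\big((-\mathcal Lq+R[q])\tilde F_\epsilon\big)=\sum_s\int q_s(Pk)\,[1-\lambda_sf_{s,\epsilon}(k)]\,dk+O(P^{-1/2}).\tag{A9}$$

We make three choices of $q$.

*(1) The equation on each arm.* Take $q=\bar q(p/P)$, with $\bar q$ compactly supported. By Eq. (A3), the limit of Eq. (A9) is

$$\sum_s\int\big[\bar q_s(1-\lambda_sf_s)+f_s\,\mathcal L_s\bar q_s\big]\,dk=0 .\tag{A10}$$

For $\bar q$ supported away from zero, this says

$$\lambda_sf_s-\mathcal L_sf_s=1\qquad(k\ne0).\tag{A11}$$

If $D_s=0$, then $f_s=1/\lambda_s$. If $D_s>0$, then $f_s$ is smooth on each half-line. Since $\mathcal L_sf_s$ is bounded, both $f_s$ and $k^{-2\nu}f_s'$ have one-sided limits at zero.

*(2) Conservation of flux.* Take $\bar q=\theta$ in Eq. (A10). Using Eq. (A11) and integrating by parts, we get

$$\sum_sD_s\Big[k^{-2\nu}f_s'(k)\Big]_{0^-}^{0^+}=0 .\tag{A12}$$

*(3) The value at the junction.* Fix $s$ with $D_s>0$. Let $q_0$ have only the component $s$, equal to $p^\beta$ for $p\ge2$ and to zero for $p\le1$. Take

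$$q=P^{-\beta}q_0\,\theta_P=P^{-\beta}q_0+\bar q(p/P).$$

Here $\bar q_s=k^\beta(\theta-1)$ for $k>0$, and $\bar q$ vanishes otherwise.

Since $\mathcal L_sk^\beta=0$, the fixed operator $J=-\mathcal Lq_0+R[q_0]$ has order $-2$. Hence $\tau(J\tilde F_\epsilon)\to c\,\tau(J)$. Writing $\gamma(k)=k^\beta\theta(k)$, we find from Eqs. (A3) and (A9) that

$$c\,\tau(J)-\int_0^\infty f_s\,\mathcal L_s\gamma\,dk=\int_0^\infty\gamma\,(1-\lambda_sf_s)\,dk .\tag{A13}$$

To find $\tau(J)$, use Eq. (A2) with $F=1$ and the same $q$. Its left side vanishes by Eq. (A1), so

$$\tau(J)=\int_0^\infty\mathcal L_s\gamma\,dk=-\beta D_s .$$

Equations (A11) and (A13) now give

$$c\,\beta D_s=\int_0^\infty(\gamma\,\mathcal L_sf_s-f_s\,\mathcal L_s\gamma)\,dk=\beta D_s\,f_s(0^+).$$

Thus $f_s(0^+)=c$. The same argument on the negative half-line gives $f_s(0^-)=c$.

For $D_s>0$, the only bounded solution of Eq. (A11) with these boundary values is

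$$f_s(k)=\frac1{\lambda_s}+\Big(c-\frac1{\lambda_s}\Big)\,\mathcal K\Big((\lambda_s/D_s)^{1/(\beta+1)}|k|\Big).$$

Here

$$\mathcal K(\xi)\propto\xi^{\beta/2}K_\alpha\Big(\frac{\xi^{1+\nu}}{1+\nu}\Big),\qquad\mathcal K(0)=1,$$

and $K_\alpha$ is the modified Bessel function. The second solution grows exponentially, because $\mathrm{Re}\,\lambda_s>0$.

The limit of $\xi^{-2\nu}\mathcal K'(\xi)$ at zero is $-\int_0^\infty\mathcal K\,d\xi\ne0$. Equation (A12) therefore becomes

$$\sum_sD_s^{1-\alpha}\lambda_s^\alpha\Big(c-\frac1{\lambda_s}\Big)=0 .$$

By Eqs. (10) and (11), $D_s^{1-\alpha}$ is proportional to $b_s$. So $c$ equals the right side of Eq. (6), for every subsequence.

Since $e^{-i\epsilon\kappa z}\phi_0\to\phi_0$ in mean square, the Laplace transform of $\Xi_\epsilon$ converges to that of $\mathbb E\|\phi_0\|^2\langle e^{i\kappa\xi\zeta}\rangle_\zeta$. The functions $\Xi_\epsilon$ are uniformly bounded and uniformly Lipschitz, because $|dz/dx|\le1$. By the Arzelà–Ascoli theorem and uniqueness of Laplace transforms, they converge pointwise. Setting $\xi=1$ and $\epsilon=1/x$ gives Eq. (A6).

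*Proof of Eq. (A7).* For $Y=-\chi\sigma_3/(2p)$, the difference $\mathcal DY-\sigma_1$ has order $-1$. The quantity in Eq. (A7) is therefore at most

$$Cx^{-2}\,\mathbb E\|\phi_0\|^2+C\,\mathbb E\langle\phi_0,\bar B_x\phi_0\rangle,\qquad \bar B_x=\frac1x\int_0^xT_{x'}\langle p\rangle^{-2}\,dx' .$$

Every weak-\* limit point of $\bar B_x$ is future and invariant, hence a constant $c\ge0$ by Lemma 3. For every $P$,

$$c\,\tau(\theta_P)\le\tau(\langle p\rangle^{-2})<\infty .$$

Letting $P\to\infty$ gives $c=0$. ∎

### 6. Return to real time

By density, it suffices to prove Eq. (5) for smooth, compactly supported $\psi_0$ and bounded Lipschitz $\Phi$. By stationarity we may assume that $\psi_0$ is supported in $x<0$.

The density $\rho=|\psi|^2$ and the current

$$\mathbf j=\big(\psi^\dagger(w+\sigma_1)\psi,\ \psi^\dagger\sigma_2\psi\big)$$

obey the continuity equation, and $|\mathbf j-(w,0)\rho|\le\rho$. The support of $\psi$ therefore moves to the right with speed at least $w-1$. For each $x\ge0$, the function $\phi=S^{-1}\psi$ is smooth and compactly supported in $(t,z)$. The flux through the line at $x$ is the probability measure

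$$j_x\,dt\,dy=|\phi|^2\,dt\,dz .$$

The Fourier transform of $\phi$ in $t$ solves Eq. (3). We apply Lemma 4 at almost every $E$, and integrate over $E$ by dominated convergence. Equation (A6) shows that $z/x$ converges in law to $\zeta$ under the averaged flux measure.

With $E=i\partial_t$, Eq. (3) gives the Heisenberg equation for the arrival time,

$$\frac{dt}{dx}=\frac{w-\sigma_1}{\tilde w^2}.$$

Equation (A7) then shows that $t/x\to1/v$ in mean square, where $v=\tilde w^2/w=w-1/w$.

It remains to compare the density at a time $t_0$ with the flux through the line $x=vt_0$. Add to $(\rho,\mathbf j)$ a small multiple of a Gaussian density moving with velocity $(w,0)$. The field $\mathbf j/\rho$ is then smooth and bounded, and its $x$ component is at least $w-1$.

The flow of this field transports $\rho$. Each flow line crosses $x=vt_0$ exactly once, and the crossings are distributed according to the flux. A line that crosses at $(t,y)$ is, at time $t_0$, within a distance $(w+1)|t-t_0|$ of $(vt_0,y)$. Removing the Gaussian, we obtain

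$$\Big|\int\!\rho(t_0,\mathbf r)\,\Phi\Big(\frac{\mathbf r}{t_0}\Big)d^2r-\int\! j_x\,\Phi\Big(v,\frac y{t_0}\Big)dt\,dy\Big|\le C_\Phi\int\! j_x\,\min\Big(1,\Big|\frac t{t_0}-1\Big|\Big)dt\,dy .$$

The average of the right side tends to zero, because $t/t_0=vt/x\to1$. Finally, $y/t_0=(\tilde w/w)\,z/x$ converges in law to $(\tilde w/w)\zeta$. This proves Theorem 2. ∎
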